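# Heavy-Light Susceptibilities in the Quark-Gluon Plasma at Strong and Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice QCD finds a negative correlation between charm and light flavor in the quark-gluon plasma, which a $T$-matrix calculation has reproduced numerically. We derive this correlation analytically in two settings. For a charm quark dressed selfconsistently by ladder scattering in a Boltzmann medium, we prove $0<-\chi^{uc}_{11}<\chi^{uc}_{22}$ for potentials of any strength, with or without bound states. In QCD itself, we compute $\chi^{uc}_{11}/\chi^c_2$ in the heavy-quark limit in closed form through order $g^7$. The order-$g^6$ truncation turns positive for $\alpha_s\gtrsim0.05$, while the result through $g^7$ is negative for all $\alpha_s$. The same calculation gives the free-energy difference between a static quark and antiquark at finite chemical potential.

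*Keywords:* quark-gluon plasma, heavy quarks, quark-number susceptibilities

## I. Introduction

Charm quarks are produced early in ultra-relativistic heavy-ion collisions and scatter off light partons throughout the life of the quark-gluon plasma (QGP). In equilibrium, this coupling is measured by the heavy-light susceptibilities $\chi^{uc}_{nm}$, which vanish for free quarks. Lattice-QCD (lQCD) data on them have been used to argue that charmed hadronic excitations survive above the crossover [1–3].

Liu and Rapp [4] computed these quantities in the thermodynamic $T$-matrix approach [5]. With a strongly coupled potential they found $\chi^{uc}_{11}<0$ and semi-quantitative agreement with lQCD. Their values came from a polynomial fit to a numerically evaluated pressure, with $\chi^{uc}_{13}=\chi^{uc}_{11}$ imposed to select among several minima. For a weaker potential the calculation was unstable, and $\chi^{uc}_{22}$ appeared to turn negative. This left open which features depend on the potential, and whether the negative $\chi^{uc}_{11}$ requires bound states.

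In QCD, comparisons with weak coupling have relied on massless quarks as a proxy for charm [2]. For massless flavors, the off-diagonal susceptibility starts at order $g^6\ln g$ [6] and has been studied in electrostatic QCD (EQCD) on the lattice [7]. The underlying four-loop diagram was recently evaluated by Monte Carlo integration, together with its three-loop EQCD correction [8]. For a heavy quark the relevant object is the Polyakov loop. It is known through $g^5$ at zero density [9,10], and its $\mu_B^2$ dependence has been compared with leading-order perturbation theory [11]. However, $\chi^{uc}_{11}$ is governed by the part odd in the chemical potential. That part has been studied in models [12], but we know of no weak-coupling calculation of it.

In the present paper we address both questions. In Sec. II we reduce the susceptibilities to a single function and set up its $T$-matrix and weak-coupling expansions. In Sec. III we prove the sign theorem, carry out the QCD calculation and check it. In Sec. IV we conclude.

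## II. Single-Charm Formalism at Finite Chemical Potential

Let $\hat P=P/T^4$, $\hat\mu=\mu/T$, $\beta=1/T$ and $\int_p=\int d^3p/(2\pi)^3$. Since $M_c\gg T$, we work to first order in the charm and anticharm fugacities. Charge conjugation then gives

$$
\hat P=\hat P_0(\hat\mu_f)+e^{\hat\mu_c}Z(\hat\mu_f)+e^{-\hat\mu_c}Z(-\hat\mu_f),\qquad f=u,d,s .
$$

For $m\ge1$ and $n+m$ even, it follows that

$$
R_n\equiv\frac{\chi^{uc}_{nm}}{\chi^c_2}=\frac1Z\frac{\partial^nZ}{\partial\hat\mu_u^n}\bigg|_{\hat\mu_f=0}. \tag{1}
$$

The ratio does not depend on $m$, as is familiar from Ref. [1]. In particular, the constraint imposed in Ref. [4] is an identity at this order.

### A. $T$-matrix equations

We write the potential in color channel $a$ as $V_a=-U_a$, with

$$
U_a=\lambda_a v_1(r)+|\lambda_a|\,v_2(r),\qquad v_1,v_2\ge0 .
$$

The case $v_2=0$ is exact Casimir scaling. The second term allows for the string interaction of Ref. [5], which carries the absolute values of the Casimir factors. The factors and degeneracies $(\lambda_a,d_a)$ are

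- $cq$: $(\tfrac23,3)$, $(-\tfrac13,6)$;
- $c\bar q$: $(\tfrac43,1)$, $(-\tfrac16,8)$;
- $cg$: $(\tfrac32,3)$, $(\tfrac12,6)$, $(-\tfrac12,15)$.

We make three assumptions:

1. The potentials are local.
2. The light partons obey Boltzmann statistics.
3. Their imaginary-time propagators $g_i(\tau,\mathbf x)$ are given positive functions, equal for quarks and antiquarks and independent of the chemical potentials.

The Fourier transform of $e^{-\tau\sqrt{M^2+p^2}}$ is positive. The third assumption therefore admits any positive superposition of mass shells, however broad.

At first order in its fugacity, the charm line runs forward once around the thermal circle. For $0\le\tau\le\beta$, the selfconsistent equations are

$$
\begin{aligned}
T_a&=U_a\,\delta+U_a\,(G\,g_i)*T_a,\\
\Sigma(\tau)&=\tfrac23\sum_{i,a}d_a\,e^{\hat\mu_i}\,\mathrm{tr}_i\big\{[T_a(\tau)-U_a\delta(\tau)]\,g_i(\beta-\tau)\big\},\\
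G&=G_0+G_0*\Sigma*G .
\end{aligned}\tag{2}
$$

Here $G_0=e^{-\tau\sqrt{M_c^2+p^2}}$, and $*$ is a convolution in time combined with an operator product in space. The trace runs over the position of parton $i$, and $\hat\mu_i=\hat\mu_f,-\hat\mu_f,0$ for quarks, antiquarks and gluons. The factor $2/3$ is the spin sum times the charm color average.

The one-rung (Hartree) term is subtracted because the selfenergy of Ref. [5], a dispersion integral over $\mathrm{Im}\,T$, does not contain it. Stationarity of the Luttinger-Ward functional identifies $\partial P/\partial\mu_c$ with the net charm density, so $Z\propto G(\beta,\mathbf x=0)$.

### B. Weak-coupling expansion

For $M_c/T\to\infty$, $Z$ equals a $\mu$-independent factor times the Polyakov loop,

$$
L=\frac1N\Big\langle\mathrm{tr}\,\mathcal P\exp\Big(ig\int_0^\beta A_0\,d\tau\Big)\Big\rangle .
$$

We take $N$ colors and $N_f$ massless flavors, with $\mu_f=O(T)$ and

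$$
m_D^2=g^2\Big[\Big(\frac N3+\frac{N_f}6\Big)T^2+\sum_f\frac{\mu_f^2}{2\pi^2}\Big].
$$

By charge conjugation, the $\mu$-odd part of $L$ requires the $C$-odd parts of both the Wilson line and a quark loop. Each begins with $g^3d^{abc}A^aA^bA^c$. Path ordering drops out of this symmetric color structure, so the line couples only to the static mode of $A_0$. The lowest diagram is thus the exchange of three electrostatic gluons, of order $g^6$.

Each further loop with momentum of order $T$ costs $g^2$. Odd powers of $g$ come from the scale $m_D$, which is described by EQCD [13]. There $\langle A_0^2\rangle\sim m_DT$, and each gauge loop costs $g^2T/m_D\sim g$. Expanding the line in EQCD operators, three terms contribute through $g^7$:

- **(a)** The $\mu$-odd coefficient of the unit operator, of order $g^6$.
- **(b)** The $\mu$-odd coefficient of $A_0^aA_0^a$, of order $g^6/T^2$. Since $d^{abb}=0$, one soft field must attach to the line and the other to the quark loop.
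- **(c)** The expectation value of $g^3d^{abc}A_0^aA_0^bA_0^c$, with one insertion of the cubic EQCD vertex $\propto g^3\sum_f\mu_f$, at two and three loops.

The next operators, $g^6A_0^4$, $g^3A_0(D_iA_0)^2$ and $g^5A_0^5$, enter at $g^8$ or beyond. So do hard corrections to the EQCD parameters, the quartic vertex and the magnetic scale.

Terms (a), (b) and the two-loop part of (c) are momentum regions of a single diagram: three-gluon exchange with Debye-screened propagators, with zero, one or three gluons soft. Its contribution to $\ln L$ is $C_d\sum_fW_3(\mu_f)$, where

$$
C_d=\frac{d^{abc}d^{abc}}{16N}=\frac{(N^2-1)(N^2-4)}{16N^2},\qquad
W_3=\frac13\sum_n\mathrm{Tr}\Big[\frac1{\gamma^0\boldsymbol\gamma\cdot\mathbf p-\mu-i\omega_n}\,V\Big]^3. \tag{3}
$$

Here $\omega_n=(2n+1)\pi T$ and $V=\alpha_se^{-m_Dr}/r$. Thus $W_3$ is the cubic term in $\ln\det$ for one Dirac fermion in the potential $V$. Only the three-loop part of (c) has to be added separately.

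## III. Analytical Results

### A. Signs and bounds at arbitrary coupling

**Theorem.** *Let $v_1+v_2\not\equiv0$, and suppose the iteration of Eq. (2) from $G=G_0$ gives a finite $Z$ near $\hat\mu_f=0$. Then, at $\hat\mu_d=\hat\mu_s=0$,*

$$
Z=\sum_{k\in\mathbb Z}p_k\,e^{k\hat\mu_u},\qquad p_{-k}\ge p_k\ge0\quad(k>0).
$$

*All $R_n$ with odd $n$ are negative, all with even $n$ are positive, and*

$$
0<-R_1<R_2,\qquad R_1^2\le R_2,\qquad |R_1|\le|R_3| . \tag{4}
$$

*At fixed $G_0$ and $g_i$, neither $|\chi^{uc}_{11}|$ nor $\chi^{uc}_{22}$ decreases when $v_1$ or $v_2$ is increased pointwise.*

*Proof.* The iteration expresses $Z$ as a sum of diagrams with one charm line and any number of nested or consecutive ladders. Each ladder has $n\ge2$ rungs and is closed by its own light line. Label each rung by $v_1$ or $v_2$. The space-time integral of every labeled diagram is nonnegative, because all its factors are.

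Each closed ladder is proportional to the unit matrix in charm color, so the color factors multiply. Consider a ladder with $j$ rungs of type $v_1$, and put $\sigma=(-1)^j$. Its color factor is $w=\frac13\sum_ad_a\lambda_a^j|\lambda_a|^{n-j}$, which gives

$$
w_q=\frac{2^n+2\sigma}{3^n},\qquad
w_{\bar q}=\frac{4^n+2^{3-n}\sigma}{3^{n+1}},\qquad
w_g=\frac{3^n+2+5\sigma}{2^n}.
$$

All three are positive for $n\ge2$. Furthermore,

$$
3^{n+1}(w_{\bar q}-w_q)=4^n-3\cdot2^n-\sigma\,(6-2^{3-n}) .
$$

This equals $4(1-\sigma)\ge0$ for $n=2$ and exceeds $34$ for $n\ge3$.

Quark and antiquark ladders have the same space-time integral. Adding $u$ and $\bar u$, each such ladder carries the factor

$$
w_qe^{\hat\mu_u}+w_{\bar q}e^{-\hat\mu_u}=2w_q\cosh\hat\mu_u+(w_{\bar q}-w_q)\,e^{-\hat\mu_u}.
$$

Ladders of the other partons carry positive constants. Hence

$$
Z=\sum_{r,s\ge0}C_{rs}\,(2\cosh\hat\mu_u)^r\,e^{-s\hat\mu_u},\qquad C_{rs}\ge0 .
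$$

Each $C_{rs}$ is nondecreasing in $v_1$ and $v_2$. A single three-rung ladder shows that $C_{10}$ and $C_{01}$ are strictly positive.

In the $(r,s)$ term, the nonzero coefficients of $e^{k\hat\mu_u}$ are binomial. They are symmetric about $k=-s\le0$ and decrease away from that point. Therefore $p_{-k}\ge p_k$ for $k>0$, and $p_{-1}>p_1>0$. Equation (1) now reads

$$
R_n=\frac1{Z(0)}\sum_{k>0}k^n\,[\,p_k+(-1)^np_{-k}\,].
$$

The signs and the first and third relations in Eq. (4) follow term by term. The second is the Cauchy-Schwarz inequality. Monotonicity follows from

$$
-\chi^{uc}_{11}=2\sum_{r,s}2^r s\,C_{rs},\qquad
\chi^{uc}_{22}=2\sum_{r,s}2^r(r+s^2)\,C_{rs}.\qquad\square
$$

The negative sign of $\chi^{uc}_{11}$ thus follows from the color algebra and holds for potentials too weak to bind. Evidence for resonances must come from its magnitude. The monotonicity is in line with the smaller magnitude that Ref. [4] found for the weaker potential.

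Three extensions are immediate.

*Parameters depending on $\mu_q$.* The masses and screening lengths of Ref. [4] depend on $\mu_q^2$. They cannot affect $R_1$, but they add a term to $R_2$. A negative $\chi^{uc}_{22}$ must originate in that term, in effects outside our assumptions, or in numerical error.

*Hartree term.* If retained, it is a constant energy shift and factors out of $Z$. With $w_q=4/3$ and $w_{\bar q}=8/9$ for one $v_2$ rung, it adds $\frac4{27}\beta n_u\int d^3r\,v_2$ to $R_1$, where $n_u$ is the $u$-quark density. It vanishes for Casimir scaling.

*Nonlocal potentials.* Take Casimir scaling, sharp light-parton masses and first order in the light density. Then $Z$ is built from $\mathrm{Tr}\,e^{-\beta(H_0-\lambda_av_1)}$, with $H_0$ the free two-body Hamiltonian. For Hermitian $H_0$ and positive semidefinite $v_1$ on any finite momentum grid, Stahl's theorem [14] writes this trace as $\int_0^\infty e^{\lambda_at}d\nu(t)$ with a positive measure $\nu$. Its Taylor coefficients in $\lambda_a$ are then nonnegative, and the proof carries over. This admits relativistic vertex factors of the form $\mathcal Rv_1\mathcal R$.

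### B. Three-gluon exchange in QCD

We now evaluate Eq. (3). For $\omega_n>0$ define

$$
\kappa=\omega_n-i\mu,\qquad D_i=p_i^2+\kappa^2,\qquad Q_{ij}=(\mathbf p_i-\mathbf p_j)^2+m_D^2 .
$$

Negative frequencies supply the complex conjugate. The Dirac trace is

$$
4i\kappa\Big[\sum_{i<j}\mathbf p_i\cdot\mathbf p_j-\kappa^2\Big]
=4i\kappa\Big[\sum_iD_i-\frac12\sum_{i<j}Q_{ij}-4\kappa^2+\frac32m_D^2\Big],
$$

so that

$$
W_3=\frac{4g^6}3\sum_{\omega_n>0}i\kappa\Big[\Big(\frac32m_D^2-4\kappa^2\Big)I_1+3I_2-\frac32I_3\Big]+\text{c.c.} \tag{5}
$$

Here $I_1=\int_{p_1p_2p_3}(D_1D_2D_3Q_{12}Q_{23}Q_{31})^{-1}$. The integral $I_2$ is the same without $D_3$, and $I_3$ is the same without $Q_{12}$. All three are analytic for $\mathrm{Re}\,\kappa>0$, so we evaluate them at real $\kappa\gg m_D$. We write $\ell=\ln(2\kappa/3m_D)$ and drop relative corrections of order $(m_D^2/\kappa^2)\,\ell$.

We use two elementary integrals,

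$$
\int_k\frac1{(k^2+x^2)[(\mathbf k+\mathbf p)^2+y^2]}=\frac{\arctan\frac p{x+y}}{4\pi p},\qquad
\int_0^\Lambda\frac{p\arctan(p/x)}{p^2+y^2}\,dp\simeq\frac\pi2\ln\frac\Lambda{x+y}, \tag{6}
$$

the second for $\Lambda\gg x,y$. They give

$$
I_2=\frac1{32\pi^4}\int_0^\infty dq\,\frac{\arctan\frac q{2\kappa}\,\arctan\frac q{2m_D}}{q^2+m_D^2}
=\frac1{128\pi^3\kappa}\Big[\ell+1+\frac{m_D}{2\kappa}\Big],
$$

$$
I_3=\frac1{32\pi^4}\int_0^\infty dp\,\frac{\arctan^2\frac p{\kappa+m_D}}{p^2+\kappa^2}
=\frac1{128\pi^3\kappa}\Big[\frac{\pi^2}6-\frac{m_D}\kappa\Big].
$$

For $I_3$ we expanded the integrand directly. For $I_2$ we split the range at $m_D\ll\Lambda\ll\kappa$ and used Eq. (6) below $\Lambda$. Above $\Lambda$ we used $\arctan(q/2m_D)\simeq\pi/2-2m_D/q$ and $\int_0^\infty(\arctan y-y)\,dy/y^3=-\pi/4$.

For $I_1$ we use Fock's stereographic map [15] of $\mathbf p$ to a point $u$ on the unit three-sphere. With $s=2\kappa/(p^2+\kappa^2)$, one has $d\Omega=s^3d^3p$ and $|u_i-u_j|^2=s_is_j(\mathbf p_i-\mathbf p_j)^2$. Therefore

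$$
I_1=\frac1{(2\kappa)^3}\int\prod_i\frac{d\Omega_i}{(2\pi)^3}\prod_{i<j}\frac1{|u_i-u_j|^2+m_D^2s_is_j}.
$$

Through first order in $m_D$, the mass matters only where two or three points nearly coincide. There only the local value $\epsilon=m_Ds$ enters, since terms linear in the gradient of $s$ vanish by rotational symmetry. The sphere is homogeneous, so we may compute at constant $\epsilon$ and then average over $s$.

Set $2+\epsilon^2=\rho+1/\rho$ with $\rho<1$, and let $\theta$ be the angle between $u$ and $u'$. Then

$$
\frac1{|u-u'|^2+\epsilon^2}=\sum_{n\ge1}\rho^n\,\frac{\sin n\theta}{\sin\theta}.
$$

With the measure $d\Omega/(2\pi)^3$, this kernel has eigenvalues $\rho^n/(4\pi n)$ of multiplicity $n^2$. The trace of its cube is

$$
-\frac{\ln(1-\rho^3)}{(4\pi)^3}=\frac1{(4\pi)^3}\Big[-\ln3\epsilon+\frac32\epsilon+O(\epsilon^2)\Big].
$$

In terms of the polar angle, $\kappa s=1+\cos\vartheta$. The averages over the sphere are therefore $\langle\kappa s\rangle=1$ and $\langle\ln\kappa s\rangle=\frac12-\ln2$, and

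$$
I_1=\frac1{512\pi^3\kappa^3}\Big[\ell-\frac12+\frac{3m_D}{2\kappa}\Big].
$$

Inserting the three integrals into Eq. (5) yields

$$
W_3=\frac{4\alpha_s^3}3\sum_{\omega_n>0}i\Big[\ln\frac{2\kappa}{3m_D}+\frac74-\frac{\pi^2}8+\frac{3m_D}{4\kappa}\Big]+\text{c.c.}
$$

In dimensional regularization each momentum region is a pure power of $\kappa=2\pi T(n+a)$, with $a=\frac12-i\hat\mu/2\pi$. The sums are then Hurwitz zeta functions:

$$
\sum_{n\ge0}1=\tfrac12-a,\qquad \sum_{n\ge0}\ln(n+a)=\tfrac12\ln2\pi-\ln\Gamma(a).
$$

The $1/\kappa$ term converges once its conjugate is added, and the omitted terms converge absolutely. We obtain

$$
W_3=-\frac{4\alpha_s^3}{3\pi}\Big\{\hat\mu\Big[\ln\frac{4\pi T}{3m_D}+\frac74-\frac{\pi^2}8\Big]
+2\pi\,\mathrm{Im}\ln\Gamma\Big(\frac12+\frac{i\hat\mu}{2\pi}\Big)+\frac{3\pi m_D}{8T}\tanh\frac{\hat\mu}2\Big\}. \tag{7}
$$

### C. The soft gauge correction

The term $\ln(1/m_D)$ in Eq. (7) comes from $16\pi^2S$, where $S$ is the EQCD sunset integral with three $A_0$ lines. The three-loop part of (c) replaces $S$ by $S+\delta S$. The same $\delta S$ enters the massless calculation of Ref. [8]; we give a short derivation for completeness.

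Set $m_D=1$ and define

$$
\Delta=\frac1{p^2+1},\qquad B=\frac{\arctan(p/2)}{4\pi p},\qquad B_0=\frac{\arctan p}{4\pi p}.
$$

In Feynman gauge the $A_0$ selfenergy is $\Pi=-g^2TN[\,1/4\pi+2(p^2-1)B_0\,]$.

A spatial gluon of momentum $k$ can also be exchanged within each of the three pairs of lines, with color factor $N/2$. For pair momentum $P$, its numerator is $(\mathbf p+\mathbf p')\cdot(\mathbf p+\mathbf p'+2\mathbf P)$. This equals the sum of the four adjacent inverse propagators, minus $k^2+2(P^2+1)+2$. Canceling propagators gives

$$
\delta S=-3\int_p\Delta^2\,\Pi\,B+\frac32g^2TN\Big[\int_p\Big(4\Delta B_0B-\Delta B^2-\frac{2B^2}{p^2}\Big)-2K\Big].
$$

Here $K$ is the tetrahedron with five massive lines and one massless line. The integration-by-parts triangle rule [16] reduces it to

$$
K=2\int_p\frac{\Delta\,(B_0-B)}{8\pi(p^2+4)}=\frac{\ln(9/8)}{192\pi^3}.
$$

The remaining integrals follow by partial integration from Eq. (6) and from

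$$
\int_0^\infty\frac{z\arctan^2p}{p^2+z^2}\,dp=\frac{\pi^3}{24}+\frac\pi2\,\mathrm{Li}_2\Big(\frac{z-1}{z+1}\Big).
$$

They are $\int_p\Delta^2B=1/96\pi^2$ and, in units of $1/32\pi^3$,

$$
\begin{aligned}
\int_p\Delta B_0B&=\tfrac{\pi^2}{24}-\tfrac14\mathrm{Li}_2(\tfrac13), &
\int_p\Delta^2B_0B&=\tfrac{\pi^2}{48}-\tfrac18\mathrm{Li}_2(\tfrac13)-\tfrac1{24}-\tfrac16\ln\tfrac32,\\
\int_p\Delta B^2&=\tfrac{\pi^2}{24}+\tfrac12\mathrm{Li}_2(-\tfrac13), &
\int_p B^2/p^2&=\tfrac12\ln2 .
\end{aligned}
$$

Restoring $m_D$, we find $16\pi^2\delta S=c\,N\alpha_sT/m_D$, with

$$
c=\frac32+\frac{3\pi^2}8+2\ln\frac34-3\,\mathrm{Li}_2\Big(\frac13\Big)-\frac32\,\mathrm{Li}_2\Big(-\frac13\Big)=3.99065 . \tag{8}
$$

### D. Susceptibilities

Equations (3), (7) and (8) give the free-energy difference between a static quark and antiquark through order $g^7$:

$$
\begin{aligned}
\frac{F_Q-F_{\bar Q}}{2T}=\frac{(N^2-1)(N^2-4)}{12\pi N^2}\,\alpha_s^3\sum_f\Big\{&\hat\mu_f\Big[\ln\frac{4\pi T}{3m_D}+\frac74-\frac{\pi^2}8+c\,\frac{N\alpha_sT}{m_D}\Big]\\
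&+2\pi\,\mathrm{Im}\ln\Gamma\Big(\frac12+\frac{i\hat\mu_f}{2\pi}\Big)+\frac{3\pi m_D}{8T}\tanh\frac{\hat\mu_f}2\Big\}.
\end{aligned}\tag{9}
$$

This is minus the odd part of $\ln L$, and it determines all $R_n$ with odd $n$. For $N=3$, using $\psi(\frac12)=-\gamma_E-2\ln2$,

$$
\boxed{\;\frac{\chi^{uc}_{11}}{\chi^c_2}=-\frac{10\,\alpha_s^3}{27\pi}\Big[\ln\frac{\pi T}{3m_D}-\gamma_E+\frac74-\frac{\pi^2}8+\frac{3\pi m_D}{16\,T}+3c\,\frac{\alpha_sT}{m_D}+O(g^2)\Big]\;} \tag{10}
$$

up to logarithms in the remainder. By Eq. (1), this is the net number of $u$ quarks that a heavy quark induces in the plasma.

The first four terms in the bracket combine to $\ln(T/m_D)-0.015$. For $N_f=3$, the order-$g^6$ result therefore changes sign at $\alpha_s\simeq0.05$. Both $g^7$ terms in the bracket are positive. Moreover, $-\ln x+3\pi x/16\ge1-\ln(16/3\pi)=0.47$ for all $x>0$. The bracket through $g^7$ thus exceeds $0.45$ for every coupling and every $N_f$.

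The even susceptibility follows with little extra work. At zero density [9],

$$
\ln L=\frac{C_F\alpha_sm_D}{2T}+\frac{C_F\alpha_s^2}2\Big[N\Big(\ln\frac{m_D^2}{T^2}+\frac12\Big)-N_f\ln2\Big]+O(g^5), \tag{11}
$$

with $C_F=(N^2-1)/2N$. At this order the chemical potentials enter through $m_D$ and through the hard quark loop. The latter is the quadratic analogue of Eq. (3), with color factor $C_F/2$:

$$
W_2=g^4\sum_{\omega_n>0}\int_q\frac{4\kappa^2+q^2}{q^4}\,\frac{\arctan(q/2\kappa)}{4\pi q}+\text{c.c.}
=-\alpha_s^2\sum_{\omega_n>0}\ln\kappa+\text{c.c.}
=-\alpha_s^2\ln\Big(2\cosh\frac{\hat\mu}2\Big).
$$

The $\kappa$-independent terms drop out because $\frac12-a$ is imaginary. Hence $N_f\ln2$ in Eq. (11) becomes $\sum_f\ln[2\cosh(\hat\mu_f/2)]$. For $N=N_f=3$ we obtain

$$
\frac{\chi^{uc}_{22}}{\chi^c_2}=\frac{4\alpha_s^2}3\Big[\frac T{\pi m_D}+\frac1{\pi^2}-\frac18\Big]+O(g^5). \tag{12}
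$$

Equations (10) and (12) take the following values for $N_f=3$.

| $\alpha_s$ | $R_1$ through $g^6$ | $R_1$ through $g^7$ | $R_2$ through $g^4$ |
|---|---|---|---|
| 0.1 | $+3.9\times10^{-5}$ | $-1.6\times10^{-4}$ | $2.8\times10^{-3}$ |
| 0.2 | $+6.4\times10^{-4}$ | $-1.6\times10^{-3}$ | $7.5\times10^{-3}$ |
| 0.3 | $+2.8\times10^{-3}$ | $-6.5\times10^{-3}$ | $1.3\times10^{-2}$ |

The $g^7$ terms dominate at these couplings, so the entries should not be read as precise predictions.

At asymptotically weak coupling, QCD obeys the first two relations in Eq. (4), but not the third. Indeed, Eq. (9) gives $R_3=-\frac{10\alpha_s^3}{27\pi^3}[\frac72\zeta(3)-1]$ at leading order for $N=N_f=3$, without a logarithm. That inequality therefore does not extend to massless quarks with Fermi statistics.

### E. Checks

*The logarithm.* The cubic vertex of a flavor is proportional to $\partial_\mu^3P$. Replacing the heavy quark by a massless one thus multiplies the logarithmic term of $R_1$ by $\chi_4/\chi_2=6/\pi^2$. The result, $-(10/9\pi^3)\,\alpha_s^3\ln(1/\alpha_s)$, agrees with Ref. [6].

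*The constant under the logarithm.* It can be obtained independently from scattering theory. For a massless fermion in an attractive Coulomb field there are $4k$ states with $k=j+\frac12$. The part of their phase shift that is odd in $\alpha_s$ and nonlinear follows from $\frac12\arcsin(\alpha_s/k)-\arg\Gamma(1+\sqrt{k^2-\alpha_s^2}+i\alpha_s)$. Its cubic term is

$$
\delta_k^{(3)}=\alpha_s^3\Big[\frac{\psi'(k+1)}{2k}+\frac{\psi''(k+1)}6+\frac1{12k^3}\Big],\qquad
\sum_{k\le k_0}4k\,\delta_k^{(3)}\simeq\frac{4\alpha_s^3}3\Big[\ln k_0+\gamma_E+\frac54-\frac{\pi^2}8\Big].
$$

For $1\ll k_0\ll p/m_D$, the waves with $k>k_0$ are semiclassical and feel the screening. They contribute

$$
\frac{2\alpha_s^3}9\,\partial_p^3\int_{k_0/p}^\infty\frac{dr}r\,e^{-3m_Dr}\Big(p^2-\frac{k_0^2}{r^2}\Big)^{3/2}
\simeq\frac{4\alpha_s^3}3\Big[\ln\frac{2p}{3m_Dk_0}-\gamma_E+\frac12\Big].
$$

The total is $\delta^{(3)}(p)=\frac43\alpha_s^3[\ln(2p/3m_D)+\frac74-\frac{\pi^2}8]$. We insert it into the Beth-Uhlenbeck formula [17],

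$$
W_3=-\frac\beta\pi\int_0^\infty dp\;\delta^{(3)}(p)\,[n_F(p-\mu)-n_F(p+\mu)] .
$$

This convergent integral reproduces the $g^6$ part of Eq. (7) without zeta-function regularization. An analogous constant occurs in the quantum virial expansion of nonrelativistic plasmas [18].

*The term linear in $m_D$.* At short distances screening shifts $V$ by $-\alpha_sm_D$, which is equivalent to raising $\mu$ by $\alpha_sm_D$. The last term of Eq. (7) must therefore equal $\alpha_sm_D\,\partial_\mu W_2$, and it does. At $\mu=0$, $W_2$ in turn reproduces the known $N_f\ln2$ term of Eq. (11).

*The soft correction.* For $N=N_f=3$ and $\mu\to0$, Eq. (8) predicts $-\sqrt6\,c=-9.7751$ for the ratio of the three-loop EQCD coefficient to the coefficient of $\ln\alpha_s$ in Ref. [8]. Their Eq. (8) gives $-48.8753/5=-9.7751$.

## IV. Conclusions and Perspective

We have obtained the heavy-light susceptibilities analytically in two settings. For the selfconsistent charm $T$-matrix in a Boltzmann medium, $0<-\chi^{uc}_{11}<\chi^{uc}_{22}$ holds at every potential strength, and both magnitudes grow with the potential. The sign found numerically in Ref. [4] is therefore generic and does not by itself indicate bound states. In QCD, Eq. (10) gives $\chi^{uc}_{11}/\chi^c_2$ for a heavy quark through order $g^7$ with no adjustable parameter. Its leading term has the same color factor as the three-rung ladder, $\frac12(w_{\bar q}-w_q)=C_d=5/18$, which links the two descriptions.

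Both results have limits. The theorem does not cover the full numerical scheme of Ref. [4], which includes Pauli blocking, relativistic vertex factors and light-parton spectral functions that respond to $\mu_q$. Equation (10) holds for $M_c/T\to\infty$ and converges poorly at accessible temperatures, and we have not compared it quantitatively with charm data. The natural next steps are the $T/M_c$ and $g^8$ corrections. A direct test needs neither charm propagators nor a mass extrapolation: in the static limit $R_1$ is the normalized correlation of the Polyakov loop with the $u$-quark number, which can be computed in lQCD at $\mu=0$ up to very high temperatures.

## References

[1] A. Bazavov et al., Phys. Lett. B 737, 210 (2014).

[2] S. Mukherjee, P. Petreczky and S. Sharma, Phys. Rev. D 93, 014502 (2016).

[3] A. Bazavov et al., arXiv:2312.12857; O. Kaczmarek, F. Karsch, P. Petreczky, C. Schmidt and S. Sharma, arXiv:2505.01734.

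[4] S. Y. F. Liu and R. Rapp, arXiv:2111.13620.

[5] S. Y. F. Liu and R. Rapp, Phys. Rev. C 97, 034918 (2018).

[6] J.-P. Blaizot, E. Iancu and A. Rebhan, Phys. Lett. B 523, 143 (2001).

[7] A. Hietanen and K. Rummukainen, JHEP 04, 078 (2008).

[8] T. Gorda, P. Navarrete, R. Paatelainen, L. Sandbote and K. Seppänen, arXiv:2511.09627.

[9] Y. Burnier, M. Laine and M. Vepsäläinen, JHEP 01, 054 (2010); N. Brambilla, J. Ghiglieri, P. Petreczky and A. Vairo, Phys. Rev. D 82, 074019 (2010).

[10] M. Berwein, N. Brambilla, P. Petreczky and A. Vairo, arXiv:1512.08443.

[11] M. D'Elia, F. Negro, A. Rucci and F. Sanfilippo, arXiv:1907.09461.

[12] V. T. Mari Surkau and U. Reinosa, arXiv:2504.06459; arXiv:2601.15839.

[13] E. Braaten and A. Nieto, Phys. Rev. D 53, 3421 (1996); A. Hart, M. Laine and O. Philipsen, Nucl. Phys. B 586, 443 (2000).

[14] H. R. Stahl, Acta Math. 211, 255 (2013).

[15] V. Fock, Z. Phys. 98, 145 (1935); J. Schwinger, J. Math. Phys. 5, 1606 (1964).

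[16] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192, 159 (1981).

[17] E. Beth and G. E. Uhlenbeck, Physica 4, 915 (1937).

[18] W.-D. Kraeft, D. Kremp, W. Ebeling and G. Röpke, *Quantum Statistics of Charged Particle Systems* (Plenum, New York, 1986).
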